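\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\renewenvironment{proof}{\par\noindent\textbf{Proof:}\par}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Her}{\mathcal{H}}
\newcommand{\Neg}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{\textbf{Convergence of the multiple scattering series\\ for two convex obstacles}}
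\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two arbitrary disjoint compact convex sound-soft obstacles in $\R^d$, $d\geq 2$, we prove that the multiple scattering series converges at all sufficiently high frequencies. The spectral radius of the iteration is at most $1-c/k^2$, with constants that depend only on the dimension, the size of the obstacles and their distance. If the distance is large compared with the size, the series converges at every frequency. We also show that three convex obstacles can make the series diverge at arbitrarily high frequencies, and that it is Lindel\"of summable in every configuration.
\end{abstract}

\section*{Introduction}

A wave scattered by several obstacles can be built one reflection at a time. Each obstacle first scatters the incident wave as if it were alone, then scatters the waves produced by the others, and so on. The sum of these contributions is the multiple scattering series, which goes back at least to Twersky \cite{Twersky}; see also \cite{Martin}. In terms of domain decomposition, it is the block Jacobi method with one block per obstacle. It underlies the high frequency integral equation solvers for several convex obstacles \cite{BGR,BER}, because geometrical optics predicts the phase of each of its terms.

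Whether the series converges is known only in special cases. Balabane \cite{Balabane} proved convergence for star-shaped obstacles in $\R^3$ under a condition which, for a given geometry, requires the wave number $k$ to be small. At high frequency the available results concern smooth obstacles of positive curvature. Ecevit and Reitich \cite{ER} and Anand et al.\ \cite{ABER} expanded each term as $k\to\infty$ and found the geometric rate of decay of the leading parts; see \cite[\S3]{BER} for a review. The same iteration is studied microlocally in the theory of resonances \cite{Ikawa,Gerard,NSZ}. Vacossin \cite{Vacossin} obtained a bound smaller than $1$, independent of $k$, for the spectral radius of the associated open quantum map in the plane under a no-eclipse condition. We regard high frequency convergence as essentially known in that case and, by \cite{Ikawa,Gerard}, for two smooth obstacles of positive curvature.

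These arguments need a hyperbolic billiard and a parametrix at the boundary. They do not apply to edges, corners, flat faces or screens, where whole families of rays may be trapped. For some such geometries, including two aligned cubes, the resolvent is polynomially bounded \cite{CSGS}. A resolvent bound, however, concerns only the point $1$ of the spectrum of the iteration, whereas convergence requires that there be no eigenvalue anywhere outside the open unit disc. To our knowledge the question has remained open even for two cubes.

The main purpose of this article is to settle high frequency convergence for every pair of convex obstacles. Let $L$ be their distance, $R$ a bound on their diameters, and $r(k)$ the spectral radius of the iteration. We prove in Theorem \ref{Main} that
\[
r(k)\leq 1-\frac{c}{(kL)^2}\qquad\text{for } kL\geq k_0,
\]
where $c$ and $k_0$ depend only on $d$ and $R/L$. Nothing else is assumed about the obstacles. We deduce a bound on each term of the series, and convergence at \emph{every} frequency when $R/L$ is below a dimensional constant. The theorem fails for three convex obstacles, it fails for two if one is allowed to be non-convex, and the gap $1-r(k)$ cannot in general be bounded below by a multiple of $1/k$. We also prove that, for any obstacles and any $k>0$, a fixed summation method recovers the scattered field from the terms of the series. We do not decide whether two convex obstacles that are close to each other can cause divergence at an intermediate frequency.

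The proof treats an eigenvector as a family of outgoing fields, one outside each obstacle, coupled by non-physical boundary conditions, and applies a flux identity to this family. Claeys \cite[Prop.~4.1]{Claeys} used this device for null vectors of multi-trace operators. Here the flux identity is only approximate, and we combine it with a multiplier of Morawetz type \cite{Morawetz}. As in \cite{CSGS}, the vector field is transverse to the trapped rays. We apply it by a change of variables, in the manner of \cite{Savare}, so that no boundary regularity is needed.

Section \ref{Setting} describes the problem and Section \ref{Potentials} collects facts about potentials and plane waves. Section \ref{Operator} introduces the iteration operator and proves summability. Section \ref{Examples} gives lower bounds on $r(k)$ in two model configurations. Section \ref{Convex} contains the main theorem and its corollaries.

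\section{Obstacles and orders of scattering}\label{Setting}

Let $d\geq2$, and let $O_1,\dots,O_n$ be pairwise disjoint non-empty compact subsets of $\R^d$, with union $O$. We assume that $\R^d\setminus O$ and each $\R^d\setminus O_j$ are connected, which is automatic for convex obstacles. We set $L:=\min_{j\neq l}\dist(O_j,O_l)$, and $R$ denotes an upper bound for the diameters of the $O_j$. Points are written $x=(t,y)\in\R\times\R^{d-1}$, and $B_\rho$ is the open ball of centre $0$ and radius $\rho$.

\paragraph{Function spaces} The pairing $\langle w,\sigma\rangle$ between $H^1(\R^d)$ and $H^{-1}(\R^d)$ extends $\int w\overline{\sigma}$. We set
\[
X_j:=\{\sigma\in H^{-1}(\R^d),\ \supp\sigma\subset O_j\},\qquad X:=X_1\times\dots\times X_n,
\]
and write $\|\sigma\|$ for the norms of these spaces. A function $w$ of class $H^1$ near $O_j$ is said to \emph{vanish on $O_j$} if $\langle w,\sigma\rangle=0$ for all $\sigma\in X_j$. Equivalently, after multiplication by a cut-off equal to $1$ near $O_j$, it belongs to the closure of $C_c^\infty(\R^d\setminus O_j)$ in $H^1(\R^d)$. For the closure of a Lipschitz domain this means that $w=0$ in the interior, so that its trace is zero. The definition also covers screens, see \cite{Fractals}.

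\paragraph{Scattering problem} Let $k>0$. An incident field is a solution $v$ of $\Delta v+k^2v=0$ in a neighbourhood of $O$. The scattered field is the function $u\in H^1_\loc(\R^d)$ such that
\begin{equation}\label{Pb}
\Delta u+k^2u=0\ \text{ in }\R^d\setminus O,\qquad u\text{ is outgoing},\qquad u+v\text{ vanishes on each }O_j.
\end{equation}
Outgoing refers to Sommerfeld's condition. Problem \eqref{Pb} has a unique solution \cite{Fractals}.

\paragraph{Multiple scattering series} For $m\geq0$, let $u_j^m$ be the outgoing solution of the Helmholtz equation in $\R^d\setminus O_j$ determined by the condition that
\begin{equation}\label{Orders}
u_j^0+v\quad\text{and}\quad u_j^{m+1}+\sum_{l\neq j}u_l^m\quad\text{vanish on }O_j.
\end{equation}
Each of these is a scattering problem for a single obstacle. The multiple scattering series is $\sum_{m\geq0}u^m$, where $u^m:=\sum_j u_j^m$.

\section{Potentials and plane waves}\label{Potentials}

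Let $\Phi_k$ be the outgoing fundamental solution of $-\Delta-k^2$, and set $G\sigma:=\Phi_k*\sigma$. For $\varphi\in L^2(\Sp)$ we define the Herglotz wave
\[
\Her\varphi(x):=k^{(d-1)/2}\int_{\Sp}\varphi(\omega)e^{ik\omega\cdot x}\,d\omega .
\]
The \emph{far field} of a compactly supported $\sigma\in H^{-1}(\R^d)$ is the real-analytic function $f(\omega):=k^{(d-1)/2}\int\sigma(x)e^{-ik\omega\cdot x}dx$, so that $\langle\Her\varphi,\sigma\rangle=\int\varphi\overline f$. Norms of functions on the sphere are those of $L^2(\Sp)$.

We shall use three classical facts. First, if $f=0$, then $G\sigma=0$ in the unbounded component of $\R^d\setminus\supp\sigma$, by Rellich's lemma \cite{CK}. Second, $\im\Phi_k(x)=c_dk^{d-2}\int_{\Sp}e^{ik\omega\cdot x}d\omega$ with $c_d=\frac\pi2(2\pi)^{-d}$, which gives
\begin{equation}\label{Optical}
\im\langle G\sigma,\sigma\rangle=\frac{c_d}{k}\|f\|^2.
\end{equation}
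Third, for any ball $B$, any $k\geq1$ and any $F\in L^2$ supported in $B$, we have \cite{AH}
\begin{equation}\label{AgH}
\|\Her\varphi\|_{L^2(B)}+k^{-1}\|\nabla\Her\varphi\|_{L^2(B)}\leq C_B\|\varphi\|,\qquad
\|GF\|_{L^2(B)}\leq C_Bk^{-1}\|F\|_{L^2}.
\end{equation}

Away from its source, an outgoing field is a superposition of the plane waves that come from the source. We need the following form of this well-known principle.

\begin{lemma}\label{PlaneWaves}\quad\\
Let $K,K'$ be disjoint compact sets, and let $\Gamma:=\{(x-p)/|x-p|,\ x\in K',\,p\in K\}$. Let $g\in C^\infty(\Sp)$ equal $1$ near $\Gamma$ and $0$ near $-\Gamma$. There is a neighbourhood $K''$ of $K'$ such that, for all $N\geq0$, all $k\geq1$ and all $\sigma\in H^{-1}(\R^d)$ supported in $K$, with far field $f$,
\[
\Big\|G\sigma-\frac{2ic_d}{k}\Her(gf)\Big\|_{C^1(K'')}\leq C_Nk^{-N}\|\sigma\|.
\]
\end{lemma}

\begin{proof}
The function to be estimated is $\Theta_k*\sigma$, where
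\[
\Theta_k(x):=\Phi_k(x)-2ic_dk^{d-2}\int_{\Sp}g\,e^{ik\omega\cdot x}d\omega
=\overline{\Phi_k(x)}+2ic_dk^{d-2}\int_{\Sp}(1-g)e^{ik\omega\cdot x}d\omega .
\]
Let $x$ range over a small neighbourhood of $K'-K$. The only stationary point of the first integral is $x/|x|$, and the only one of the second is $-x/|x|$. By stationary phase \cite[\S7.7]{Hormander} and the asymptotics of Hankel functions, the two expressions have the forms $e^{ik|x|}a_+$ and $e^{-ik|x|}a_-$. Here $a_\pm\sim k^{(d-3)/2}\sum_{l\geq0}a_{\pm,l}(x)k^{-l}$, and these expansions may be differentiated in $x$.

If $a_{+,l}e^{ik|x|}-a_{-,l}e^{-ik|x|}\to0$ as $k\to\infty$, then $a_{+,l}=a_{-,l}=0$. By induction on $l$, all the coefficients vanish. Hence $\Theta_k$ and its derivatives are $O(k^{-N})$ near $K'-K$ for every $N$, and the lemma follows.
\end{proof}

\section{The multiple scattering operator}\label{Operator}

Let $X^*$ be the antidual of $X$. Define $S,D:X\to X^*$ and $[v]\in X^*$ by
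\[
\langle S\sigma,\tau\rangle:=\sum_{j,l}\langle G\sigma_l,\tau_j\rangle,\qquad
\langle D\sigma,\tau\rangle:=\sum_{j}\langle G\sigma_j,\tau_j\rangle,\qquad
\langle[v],\tau\rangle:=\sum_j\langle v,\tau_j\rangle .
\]
The diagonal part $D$ is invertible for every $k>0$. Indeed, it is a compact perturbation of the operator obtained for $k=i$, whose quadratic form is $\|\sigma\|^2$. Moreover, if $G\sigma_j$ vanishes on $O_j$, then it is zero outside $O_j$ by \eqref{Optical} and Rellich's lemma. It is then zero almost everywhere, so that $\sigma_j=0$.

The operator $S-D$ has a smooth kernel. Therefore
\[
T:=-D^{-1}(S-D)
\]
is compact on $X$, and we denote its spectral radius by $r(k)$. Conditions \eqref{Orders} say that
\[
u_j^m=G\sigma_j^m,\qquad\text{where}\quad\sigma^0=-D^{-1}[v],\quad\sigma^{m+1}=T\sigma^m,
\]
and $u=\sum_jG\sigma_j$ solves \eqref{Pb} if and only if $(\Id-T)\sigma=\sigma^0$. From now on $f_j$ is the far field of $\sigma_j$.

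\begin{lemma}\label{Radiates}\quad\\
If $T\sigma=\lambda\sigma$ with $\lambda\neq0$, and $\sum_jf_j=0$, then $\sigma=0$.
\end{lemma}

\begin{proof}
By Rellich's lemma, $\sum_jG\sigma_j=0$ outside $O$. The function equal to $G\sigma_j$ outside $O_j$, and to $-\sum_{l\neq j}G\sigma_l$ near $O_j$, is thus an outgoing solution in all of $\R^d$. It must be zero. So each $G\sigma_j$ is zero near the other obstacles, and $\lambda\sigma=T\sigma=0$.
\end{proof}

The spectral radius decides convergence, even if only plane waves are allowed.

\begin{lemma}\label{Criterion}\quad\\
If $r(k)<1$, the series converges to $u$ in $H^1_\loc(\R^d)$ for every incident field. If $r(k)\geq1$, then for $v=e^{ik\omega\cdot x}$ and almost every $\omega\in\Sp$, its terms do not tend to zero in $H^1_\loc(\R^d)$.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, let $T\sigma=\lambda\sigma$ with $|\lambda|\geq1$ and $\sigma\neq0$, and set $\ell(\tau):=\langle D\tau,\overline\sigma\rangle$. Since $\Phi_k$ is even, $\ell(T\tau)=\lambda\ell(\tau)$. It follows that
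\[
\ell(\sigma^m)=-\lambda^mk^{(1-d)/2}\sum_jf_j(-\omega).
\]
The last sum is analytic in $\omega$, and it is not identically zero by Lemma \ref{Radiates}. Hence $\sigma^m\not\to0$ for almost every $\omega$. Finally, $\sum_j\sigma^m_j=-(\Delta+k^2)u^m$, and the $\sigma_j^m$ have disjoint supports.
\end{proof}

\begin{proposition}\label{RealAxis}\quad\\
For any obstacles and any $k>0$, the spectrum of $T$ does not meet $[1,\infty)$.
\end{proposition}

\begin{proof}
If $T\sigma=\lambda\sigma$ with $\lambda\geq1$, then $(\lambda-1)D\sigma+S\sigma=0$. Pair this with $\sigma$ and take the imaginary part. By \eqref{Optical},
\[
(\lambda-1)\sum_j\|f_j\|^2+\Big\|\sum_jf_j\Big\|^2=0.
\]
Thus $\sum_jf_j=0$, and $\sigma=0$ by Lemma \ref{Radiates}.
\end{proof}

\begin{corollary}\label{Lindelof}\quad\\
For any obstacles, any $k>0$ and any incident field, we have in $H^1_\loc(\R^d)$
\[
u=\lim_{\varepsilon\to0^+}\Big(u^0+\sum_{m\geq1}m^{-\varepsilon m}u^m\Big).
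\]
\end{corollary}

\begin{proof}
By Lindel\"of's theorem \cite[Thm.~32]{Hardy}, the entire functions $1+\sum_{m\geq1}m^{-\varepsilon m}\lambda^m$ converge to $(1-\lambda)^{-1}$ locally uniformly in $\C\setminus[1,\infty)$. Apply the holomorphic functional calculus of $T$.
\end{proof}

\section{Examples}\label{Examples}

This section shows what cannot be expected of a convergence theorem. Eigenvalues of $T$ are hard to exhibit for real $k$, because $T$ is not normal. For imaginary $k$ it is self-adjoint, and test functions suffice. We begin by relating the two regimes.

For $\im k>0$, define $T=T(k)$ as before. If $w=G\sigma_j$, then
\[
\im\big(k\langle w,\sigma_j\rangle\big)=\im k\,\big(\|\nabla w\|_{L^2}^2+|k|^2\|w\|^2_{L^2}\big).
\]
Since $\sigma_j=-(\Delta+k^2)w$, this shows that $D$ is invertible, with $\|D^{-1}\|\leq2|k|^3/\im k$ for $|k|\geq1$. To bound $S-D$, use cut-offs equal to $1$ near each $O_j$ and supported within distance $L/(4|k|)$ of it, together with $|\partial^\beta\Phi_k(x)|\leq C|k|^Ce^{-|x|\im k}$ for $|x|\geq L/2$ and $|\beta|\leq2$. We obtain
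\begin{equation}\label{Growth}
r(k)\leq C|k|^Ce^{-L\im k}/\im k\qquad\text{for }|k|\geq1,\ \im k>0.
\end{equation}
The family $T(k)$ is holomorphic, and it extends continuously to real $k\neq0$. So $r$ is upper semicontinuous up to the real axis, and $\log r$ is subharmonic by Vesentini's theorem \cite{Vesentini}. Complex conjugation gives $r(-k)=r(k)$ for real $k$.

\begin{lemma}\label{PL}\quad\\
Let $A>0$ and $a\geq0$. Assume that $r(k)\leq Ae^{-a/k}$ for all large real $k$. Then, for large $\kappa>0$,
\[
\log r(i\kappa)+\kappa L\leq\log A-\frac{2a}{\pi}\frac{\log\kappa}{\kappa}+\frac C\kappa .
\]
\end{lemma}

\begin{proof}
The harmonic function $h_0(k):=\re\big(\log(-ik)/(-ik)\big)$ is bounded for $|k|\geq1$, $\im k\geq0$. It equals $\pi/(2|k|)$ for real $k$, and $(\log\kappa)/\kappa$ at $k=i\kappa$. Set
\[
U(k):=\max\Big\{0,\ \log r(k)+L\im k+\frac{2a}\pi h_0(k)-\log A\Big\}\quad\text{for }\im k>0,
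\]
and $U(k):=0$ for $\im k\leq0$. By assumption, $U$ tends to $0$ at every real point of large modulus. It is therefore subharmonic outside a disc. By \eqref{Growth} and the mean value inequality on unit discs, $U(k)\leq C\log|k|$ for $|k|\geq k_1$, with $k_1$ large enough.

In the region $\{\im k>0,\ |k|>k_1\}$, the function $h_1(k):=\frac2\pi\arg\frac{k-k_1}{k+k_1}$ is harmonic and non-negative, and it equals $1$ on the semicircle. The maximum principle gives $U\leq(C\log k_1)h_1+\varepsilon\re\sqrt{-ik}$ for every $\varepsilon>0$. Let $\varepsilon\to0$ and use $h_1(i\kappa)=O(1/\kappa)$.
\end{proof}

For $k=i\kappa$, the operators $S$ and $D$ are Hermitian and $D$ is positive definite. Hence
\begin{equation}\label{Rayleigh}
r(i\kappa)\geq\frac{|\langle(S-D)\sigma,\sigma\rangle|}{\langle D\sigma,\sigma\rangle}\qquad\text{for all }\sigma\in X\setminus\{0\}.
\end{equation}
Fix an open ball $E\subset\R^{d-1}$ and $\phi\in C_c^\infty(E)$ with $\|\phi\|_{L^2}=1$. Put $\phi_s:=\delta(t-s)\phi(y)$ and $\mu:=(\kappa^2+|\xi|^2)^{1/2}$. A Fourier transform in $y$ gives $\langle G\phi_s,\phi_{s'}\rangle=I(|s-s'|)$, where
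\begin{equation}\label{Ifun}
I(s):=\frac1{(2\pi)^{d-1}}\int|\widehat\phi(\xi)|^2\,\frac{e^{-\mu s}}{2\mu}\,d\xi=\frac{e^{-\kappa s}}{2\kappa}\big(1+O(1/\kappa)\big).
\end{equation}
The last equality holds for fixed $s\geq0$, because $0\leq\mu-\kappa\leq|\xi|^2/(2\kappa)$.

\subsection{Two flat faces}

\begin{proposition}\label{Flat}\quad\\
Assume that $\{0\}\times E\subset O_1$ and $\{L\}\times E\subset O_2$. Then $\liminf_{k\to+\infty}k\,(1-r(k))\leq0$.
\end{proposition}

\begin{proof}
Taking $\sigma_1=\phi_0$ and $\sigma_2=\phi_L$ in \eqref{Rayleigh} gives $r(i\kappa)\geq I(L)/I(0)\geq e^{-\kappa L}(1-C/\kappa)$. By Lemma \ref{PL}, there is no $a>0$ such that $r(k)\leq e^{-a/k}$ for all large $k$.
\end{proof}

This applies to two aligned cubes. For them the rate of convergence must deteriorate as $k$ grows, in contrast with the case of smooth obstacles of positive curvature.

\subsection{A screen between two walls}

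\begin{proposition}\label{Three}\quad\\
Assume that $\{0\}\times E\subset O_1$, and that each of the sets $\{-L\}\times E$ and $\{L\}\times E$ lies in an obstacle other than $O_1$. Then $\limsup_{k\to+\infty}r(k)\geq\sqrt2$.
\end{proposition}

\begin{proof}
Distribute $\phi_{-L}$, $\sqrt2\,\phi_0$ and $\phi_L$ among the obstacles that contain their supports. Then \eqref{Rayleigh} gives
\[
r(i\kappa)\geq\frac{4\sqrt2\,I(L)}{4I(0)+2I(2L)}=\big(\sqrt2+o(1)\big)e^{-\kappa L}.
\]
Apply Lemma \ref{PL} with $a=0$.
\end{proof}

For instance, let $O_1=\{0\}\times[-1,1]^{d-1}$, $O_2=[1,2]\times[-1,1]^{d-1}$ and $O_3=-O_2$. These three obstacles are convex. By Lemma \ref{Criterion}, the series diverges for almost every plane wave along a sequence of wave numbers tending to infinity. The same holds with only two obstacles if $O_2$ and $O_3$ are joined into a U-shaped body that stays at distance $1$ from $O_1$.

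\section{Spectral radius for two convex obstacles}\label{Convex}

We now consider two convex obstacles, renamed $O_-$ and $O_+$. Dilating the configuration by a factor $s$ and replacing $k$ by $k/s$ does not change $r$. We may therefore assume that $L=2$, and that the distance is attained at the points $p_\pm=(\pm1,0)$. Convexity will be used only through the following property:
\begin{equation}\label{Geom}
O_\pm\subset K_\pm:=\{\pm t\geq1,\ |x-p_\pm|\leq R\},\quad\text{and $O_\pm$ is star-shaped about $p_\pm$.}
\end{equation}
In this section $k\geq1$, and the constants implied by $\lesssim$ depend only on $d$ and $R$. We set
\[
\alpha:=\frac1{2R+2},\qquad\rho:=\frac{8(R+2)}\alpha,\qquad
V_\pm:=\{\dist(x,O_\pm)<\tfrac14\},\qquad U_\pm:=B_\rho\cap\{\pm t>\tfrac14\}.
\]
Choose $\zeta_\pm\in C_c^\infty(V_\pm)$ equal to $1$ near $O_\pm$, with derivatives bounded independently of the obstacles. Choose also $\eta_\pm\in C_c^\infty(U_\pm)$ equal to $1$ within distance $1/4$ of $K_\pm$. All cut-offs take values in $[0,1]$, and all of them except $\zeta_\pm$ depend only on $d$ and $R$.

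Let $v$ solve the Helmholtz equation in $V:=V_-\cup V_+$, and write $\|v\|:=\|v\|_{H^1(V)}<\infty$. Let $z\in\C$ with $|z|\leq2$, and assume that $\sigma=(\sigma_-,\sigma_+)\in X$ satisfies
\begin{equation}\label{Twisted}
(\Id-zT)\sigma=\sigma^0=-D^{-1}[v].
\end{equation}
Our aim is an a priori estimate for $\sigma$. Define
\[
u_\pm:=G\sigma_\pm,\qquad w_\pm:=u_\pm+zu_\mp+\zeta_\pm v,\qquad F_\pm:=2\nabla\zeta_\pm\cdot\nabla v+v\Delta\zeta_\pm .
\]
Then $\|F_\pm\|_{L^2}\lesssim\|v\|$, and \eqref{Twisted} means that
\begin{equation}\label{Eqw}
w_\pm\text{ vanishes on }O_\pm,\qquad(\Delta+k^2)w_\pm=F_\pm-\sigma_\pm\quad\text{in }\{\pm t>-1\}.
\end{equation}
For $z\neq1$, the fields $w_-$ and $w_+$ differ between the obstacles, so they cannot be glued into a solution of a physical problem. We measure them by
\[
\Nn^2:=\|w_-\|^2_{L^2(U_-)}+\|w_+\|^2_{L^2(U_+)}.
\]
The symbol $\Neg$ denotes any quantity bounded by $C_Nk^{-N}\|\sigma\|^2$ for every $N$, where $C_N$ depends only on $d$, $R$ and $N$.

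\begin{lemma}\label{Local}\quad\\
We have
\[
\|\eta_\pm\nabla w_\pm\|_{L^2}+\|f_\pm\|\lesssim k\Nn+\|v\|,\qquad
\|\sigma\|\lesssim k^2\Nn+\|v\|,\qquad
|\langle v,\sigma_\pm\rangle|\lesssim\|v\|(\Nn+\|v\|).
\]
\end{lemma}

\begin{proof}
We drop the index $\pm$. Testing \eqref{Eqw} with $\eta^2w$, which vanishes on the obstacle, gives the bound on $\eta\nabla w$. Testing it with $\eta^2\varphi$, for arbitrary $\varphi\in H^1(\R^d)$, then gives the bound on $\sigma$.

Next, let $\xi$ be $\eta$ or $\zeta$, and let $H$ solve the Helmholtz equation near $\supp\xi$. Testing with $\xi H$ gives
\[
\langle H,\sigma\rangle=\int\xi H\overline F-\int(2\nabla\xi\cdot\nabla H+H\Delta\xi)\,\overline w .
\]
The choice $\xi=\eta$, $H=\Her f$, together with \eqref{AgH}, bounds $\|f\|$. The choice $\xi=\zeta$, $H=v$ bounds $\langle v,\sigma\rangle$.
\end{proof}

We turn to the balance of energy. Write $\omega_t$ for the first component of $\omega\in\Sp$. Every direction from a point of $K_-$ to a point of $K_+$ satisfies $\omega_t\geq2\alpha$. Fix a smooth non-decreasing function $\gamma:\R\to[0,1]$ such that
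\[
\gamma(s)+\gamma(-s)=1,\qquad\gamma(s)=1\ \text{ for }s\geq3\alpha/2,\qquad\gamma(-\alpha)>0.
\]
Set $g_\pm(\omega):=\gamma(\pm\omega_t)$, and define
\[
Q:=\sum_\pm\int_{\Sp}g_\pm|f_\pm+zf_\mp|^2,\qquad P:=\sum_\pm\int_{\Sp}g_\pm|f_\mp|^2 .
\]
One may think of $Q$ as the energy that escapes, and of $P$ as the energy that each obstacle sends towards the other.

\begin{lemma}\label{Flux}\quad\\
We have $\big|Q+(1-|z|^2)P\big|\lesssim k\|v\|(\Nn+\|v\|)+\Neg$.
\end{lemma}

\begin{proof}
By \eqref{Eqw}, $\langle u_\pm,\sigma_\pm\rangle+z\langle u_\mp,\sigma_\pm\rangle=-\langle v,\sigma_\pm\rangle$. Lemma \ref{PlaneWaves}, applied with $K=K_\mp$, $K'=K_\pm$ and $g=g_\pm$, gives
\[
\langle u_\mp,\sigma_\pm\rangle=\frac{2ic_d}k\int g_\pm f_\mp\overline{f_\pm}+\Neg .
\]
Take imaginary parts, use \eqref{Optical}, and add the two identities. This yields
\[
\sum_\pm\Big(\|f_\pm\|^2+2\re\int g_\pm zf_\mp\overline{f_\pm}\Big)=-\frac k{c_d}\sum_\pm\im\langle v,\sigma_\pm\rangle+\Neg .
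\]
Since $g_-+g_+=1$, the left-hand side equals $Q+(1-|z|^2)P$. Lemma \ref{Local} bounds the right-hand side.
\end{proof}

The quantities $Q$ and $P$ control the fields on two overlapping parts of a spherical shell and on a slab between the obstacles, namely
\[
A_\pm:=\{\rho\leq|x|\leq2\rho,\ \pm t\geq-\tfrac14\},\qquad M:=\{|x|\leq2\rho,\ |t|\leq\tfrac14\}.
\]
We write $e(w):=|\nabla w|^2+k^2|w|^2$.

\begin{lemma}\label{Near}\quad\\
Let $\varphi$ be a smooth function supported in $M$ and depending only on $d$ and $R$. Let $\beta,\beta'$ be multi-indices of length at most $1$. Then
\[
i)\ \int_{A_\pm}e(w_\pm)\lesssim Q+\Neg,\qquad
ii)\ \int_Me(u_\pm)\lesssim P+\Neg,\qquad
iii)\ \int\varphi\,\partial^\beta u_-\overline{\partial^{\beta'}u_+}=\Neg .
\]
\end{lemma}

\begin{proof}
Let $x_0\in A_+$ and $\omega_0:=x_0/|x_0|$. If $|x-x_0|\leq1$ and $p\in K_-\cup K_+$, the direction of $x-p$ lies within $2(R+2)/\rho=\alpha/4$ of $\omega_0$. Choose $g$ equal to $1$ for $|\omega-\omega_0|\leq\alpha/3$ and to $0$ for $|\omega-\omega_0|\geq\alpha/2$. By Lemma \ref{PlaneWaves},
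\[
w_+=\frac{2ic_d}k\Her\big(g\,(f_++zf_-)\big)+O(k^{-N}\|\sigma\|)
\]
in $C^1$ on the unit ball centred at $x_0$. On $\supp g$ we have $\omega_t\geq-1/(4\rho)-\alpha/2\geq-\alpha$, so that $g_+\geq\gamma(-\alpha)>0$ there. Hence \eqref{AgH} bounds the integral of $e(w_+)$ over this ball by a constant times $Q+\Neg$. Finitely many such balls cover $A_+$, and the same argument applies to $A_-$. This proves \textit{i)}.

Every direction from $K_\mp$ to $M$ satisfies $\pm\omega_t\geq1/(4\rho)$. Choose $\widetilde g_\pm$ equal to $1$ near this set of directions and supported in $\{\pm\omega_t\geq1/(8\rho)\}$. By Lemma \ref{PlaneWaves},
\[
u_\mp=\frac{2ic_d}k\Her(\widetilde g_\pm f_\mp)+O(k^{-N}\|\sigma\|)\quad\text{in }C^1(M).
\]
Since $g_\pm\geq1/2$ on $\supp\widetilde g_\pm$, statement \textit{ii)} follows from \eqref{AgH}.

Finally, the supports of $\widetilde g_+$ and $\widetilde g_-$ are disjoint. So $\int\varphi\,e^{ik(\omega-\omega')\cdot x}dx=O(k^{-N})$, uniformly for $\omega\in\supp\widetilde g_+$ and $\omega'\in\supp\widetilde g_-$. As $\|f_\pm\|\lesssim k^{(d+1)/2}\|\sigma\|$, this proves \textit{iii)}.
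\end{proof}

We next introduce the multiplier. Let $Z(x)$ be the vector from the nearest point of the segment $[p_-,p_+]$ to $x$, that is,
\[
Z(t,y):=(0,y)\ \text{ for }|t|\leq1,\qquad Z(x):=x-p_\pm\ \text{ for }\pm t\geq1.
\]
This field is Lipschitz continuous. Set
\begin{align*}
q(w)&:=e(w)\ \text{ for }|t|>1,\qquad q(w):=2|\nabla_yw|^2\ \text{ for }|t|<1,\\
J(w)&:=\re\big[(2Z\cdot\nabla w+(d-1)w)\nabla\overline w\,\big]+(k^2|w|^2-|\nabla w|^2)Z .
\end{align*}
Note that $q(w)\geq|\nabla_yw|^2$ everywhere, and that $|J(w)|\lesssim e(w)$ in $B_{2\rho}$.

\begin{lemma}\label{Rellich}\quad\\
Let $\theta\in C_c^\infty(B_{2\rho}\cap\{\pm t>-1\})$ be real-valued and equal to $1$ on $V_\pm$. Then
\[
\int\theta\,q(w_\pm)+\nabla\theta\cdot J(w_\pm)\leq-\re\int F_\pm\big(2Z\cdot\nabla\overline{w_\pm}+(d-1)\overline{w_\pm}\big).
\]
\end{lemma}

\begin{proof}
Write $w$ and $F$ for $w_\pm$ and $F_\pm$. Set $Y:=\theta Z$ and $\Psi_s:=\Id+sY$. For small $s>0$, $\Psi_s$ is a bi-Lipschitz bijection of $\R^d$ which is the identity outside $\supp\theta$. On $O_\pm$ it is the dilation of centre $p_\pm$ and ratio $1+s$. By \eqref{Geom}, $\Psi_s(O_\pm)\supset O_\pm$.

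It follows that $w_s:=w\circ\Psi_s^{-1}$ vanishes on $O_\pm$. So does $\varphi_s:=w_s-w$, which is supported in $\supp\theta$. Moreover $\varphi_s/s\to-Y\cdot\nabla w$ in $L^2$ as $s\to0^+$.

Let $\mathfrak a(w,w'):=\int_{B_{2\rho}}\nabla w\cdot\nabla\overline{w'}-k^2w\overline{w'}$. By \eqref{Eqw}, $\mathfrak a(w,\varphi_s)=-\int F\overline{\varphi_s}$. Therefore
\[
\mathfrak a(w_s,w_s)-\mathfrak a(w,w)=2\re\mathfrak a(w,\varphi_s)+\mathfrak a(\varphi_s,\varphi_s)\geq-2\re\int F\overline{\varphi_s}-k^2\|\varphi_s\|_{L^2}^2 .
\]
Change variables by $\Psi_s$ in $\mathfrak a(w_s,w_s)$, divide by $s$, and let $s\to0^+$. We obtain
\[
\int2\re\sum_{j,l}\partial_lY_j\,\partial_jw\,\partial_l\overline w+(k^2|w|^2-|\nabla w|^2)\dv Y\leq-2\re\int F\,Z\cdot\nabla\overline w .
\]
On the other hand, testing \eqref{Eqw} with $\theta w$ gives
\[
\int\theta(|\nabla w|^2-k^2|w|^2)+\re\int w\,\nabla\theta\cdot\nabla\overline w=-\re\int F\overline w .
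\]
Add $d-1$ times this identity to the preceding inequality. The Jacobian matrix of $Z$ is the identity for $|t|>1$, and is $\mathrm{diag}(0,1,\dots,1)$ for $|t|<1$. The terms containing $\theta$ thus add up to $\theta q(w)$, and those containing $\nabla\theta$ add up to $\nabla\theta\cdot J(w)$.
\end{proof}

We can now combine the two inequalities for $w_-$ and $w_+$. The mismatch between these fields will be small because, in the slab, $u_-$ and $u_+$ travel in opposite directions.

\begin{proposition}\label{Apriori}\quad\\
There are $k_1\geq1$ and $c_1\in(0,1]$, depending only on $d$ and $R$, such that every solution of \eqref{Twisted} with $k\geq k_1$ and $|z|\leq1+c_1/k^2$ satisfies $\Nn\lesssim k\|v\|$.
\end{proposition}

\begin{proof}
Choose $\psi\in C_c^\infty(B_{2\rho})$ equal to $1$ on $B_\rho$. Choose smooth functions $\chi_\pm(t)$ with $\chi_-+\chi_+=1$ and $\chi_\pm(t)=1$ for $\pm t\geq1/4$. Apply Lemma \ref{Rellich} with $\theta_\pm:=\psi\chi_\pm$, add the two inequalities, and bound their right-hand sides by Lemma \ref{Local}. This gives
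\begin{align}
\sum_\pm\int\theta_\pm|\nabla_yw_\pm|^2\leq{}&C\|v\|(k\Nn+\|v\|)-\sum_\pm\int\chi_\pm\nabla\psi\cdot J(w_\pm)\notag\\
&-\int\psi\chi_+'\big(J_t(w_+)-J_t(w_-)\big),\label{Sum}
\end{align}
where $J_t$ is the first component of $J$.

The function $\chi_\pm\nabla\psi$ is supported in $A_\pm$. By Lemma \ref{Near} \textit{i)}, the corresponding integrals are bounded in modulus by a constant times $Q+\Neg$.

The last integral is over $M$, where $w_\pm=u_\pm+zu_\mp$ and $J_t(w)=\re[(2y\cdot\nabla_yw+(d-1)w)\partial_t\overline w]$. Expanding, we find
\[
J_t(w_+)-J_t(w_-)=(1-|z|^2)\big(J_t(u_+)-J_t(u_-)\big)+\text{mixed terms}.
\]
Each mixed term is the product of $u_-$ or one of its first derivatives with the conjugate of $u_+$ or one of its first derivatives, up to conjugation and a polynomial factor in $y$. By Lemma \ref{Near} \textit{ii)} and \textit{iii)}, the last integral in \eqref{Sum} is bounded in modulus by a constant times $\big|1-|z|^2\big|P+\Neg$.

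On $\{\pm t>1/4\}$ we have $\theta_\pm=\psi\geq\psi^2$, and $\psi w_\pm$ is supported in $\{|y|<2\rho\}$. Poincar\'e's inequality in the variable $y$ gives
\[
\|w_\pm\|^2_{L^2(U_\pm)}\lesssim\int_{\{\pm t>1/4\}}|\nabla_y(\psi w_\pm)|^2\lesssim\int\theta_\pm|\nabla_yw_\pm|^2+\int_{A_\pm}|w_\pm|^2 .
\]
Using Lemma \ref{Near} \textit{i)} once more, we arrive at
\[
\Nn^2\lesssim\|v\|(k\Nn+\|v\|)+Q+\big|1-|z|^2\big|P+\Neg .
\]

Put $\delta:=\max\{|z|^2-1,0\}$, so that $\delta\leq3c_1/k^2$. We have
\[
Q+\big|1-|z|^2\big|P=Q+(1-|z|^2)P+2\delta P,
\]
and Lemma \ref{Flux} bounds $Q+(1-|z|^2)P$. By Lemma \ref{Local}, $P\lesssim k^2\Nn^2+\|v\|^2$ and $|\Neg|\lesssim k^{-5}(k^4\Nn^2+\|v\|^2)$. Altogether,
\[
\Nn^2\leq C\,(c_1+k^{-1})\,\Nn^2+Ck\|v\|\Nn+Ck\|v\|^2,
\]
where $C$ depends only on $d$ and $R$. It remains to choose $c_1$ and $k_1$ so that $C(c_1+k_1^{-1})\leq1/2$.
\end{proof}

We state the main result without the normalization $L=2$.

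\begin{theorem}\label{Main}\quad\\
Let $d\geq2$ and $\Lambda>0$. There are $k_0,c>0$, depending only on $d$ and $\Lambda$, with the following property. If two compact convex subsets of $\R^d$ are at distance $L>0$ and have diameters at most $\Lambda L$, then
\[
r(k)\leq1-\frac c{(kL)^2}\qquad\text{whenever }kL\geq k_0 .
\]
In particular, for these $k$, the multiple scattering series converges to the scattered field for every incident field.
\end{theorem}

\begin{proof}
Normalize $L=2$ and take $R=2\Lambda$. Let $k\geq k_1$, $|z|\leq1+c_1/k^2$ and $(\Id-zT)\sigma=0$. Proposition \ref{Apriori} with $v=0$ gives $\Nn=0$, and then $\sigma=0$ by Lemma \ref{Local}. Since $T$ is compact,
\[
r(k)<(1+c_1/k^2)^{-1}\leq1-c_1/(2k^2).
\]
Convergence follows from Lemma \ref{Criterion}.
\end{proof}

For a non-normal operator, the spectral radius does not say how large the terms become before they decay. The a priori estimate controls this as well.

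\begin{corollary}\label{Terms}\quad\\
Let $L=2$ and $k\geq k_1$, and let $B$ be a ball. There is a constant $C$, depending only on $d$, $R$ and $B$, such that for every solution $v\in H^1(V)$ of the Helmholtz equation and every $m\geq0$,
\[
\|u_\pm^m\|_{L^2(B)}\leq Ck\,(1+c_1/k^2)^{-m}\,\|v\|_{H^1(V)} .
\]
\end{corollary}

\begin{proof}
For $|z|\leq1+c_1/k^2$, equation \eqref{Twisted} has a unique solution, and $u_\pm=\sum_mz^mu_\pm^m$. Applying $G$ to the equation satisfied by $\eta_\pm^2w_\pm$ gives
\[
u_\pm=\eta_\pm^2w_\pm+G\big(F_\pm+4\eta_\pm\nabla\eta_\pm\cdot\nabla w_\pm+w_\pm\Delta(\eta_\pm^2)\big).
\]
By \eqref{AgH}, Lemma \ref{Local} and Proposition \ref{Apriori}, $\|u_\pm\|_{L^2(B)}\leq Ck\|v\|$. Cauchy's estimates on the circle $|z|=1+c_1/k^2$ finish the proof.
\end{proof}

For a plane wave, $O(k^2\log(k/\varepsilon))$ terms therefore give the scattered field to accuracy $\varepsilon$ in $L^2(B)$. Because the threshold in Theorem \ref{Main} is uniform over all shapes, the restriction on $k$ can be removed for well separated obstacles.

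\begin{corollary}\label{AllFreq}\quad\\
For each $d\geq2$ there is $\varepsilon_d>0$ with the following property. If two compact convex subsets of $\R^d$ are at distance $L>0$ and have diameters at most $\varepsilon_dL$, then $r(k)<1$ for every $k>0$.
\end{corollary}

\begin{proof}
Normalize $L=2$ and assume $R\leq1$. By Theorem \ref{Main}, it suffices to treat $0<k\leq k_2$, where $k_2$ depends only on $d$. Set $b_k:=0$ if $d\geq3$, and $b_k:=\frac1{2\pi}\max\{\log(1/k),0\}$ if $d=2$. For these $k$, the functions $\Phi_k-b_k$ are uniformly bounded in $L^1_\loc(\R^d)$ and in $C^\infty(\R^d\setminus\{0\})$, and $k^2b_k$ is bounded.

Let $\Phi_i$ be the fundamental solution of $1-\Delta$, so that $\langle\Phi_i*\sigma_\pm,\sigma_\pm\rangle=\|\sigma_\pm\|^2$. Set $\Xi_k:=\Phi_k-b_k-\Phi_i$. Then
\[
(1-\Delta)\Xi_k=(1+k^2)(\Phi_k-b_k)+k^2b_k .
\]
Applying $1-\Delta$ once more shows that $(1-\Delta)^2\Xi_k$ is a measure of uniformly bounded mass on each ball. After multiplication by a fixed cut-off equal to $1$ on $B_5$, the Fourier transform of $\Xi_k$ is thus $O((1+|\xi|^2)^{-2})$, uniformly in $k$. Moreover $\Phi_i$ is smooth near $\pm(K_+-K_-)$. With $m_\pm:=\int\sigma_\pm$, we deduce that
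\begin{align*}
\langle G\sigma_\pm,\sigma_\pm\rangle&=\|\sigma_\pm\|^2+b_k|m_\pm|^2+O(\|\sigma\|^2_{H^{-2}}),\\
\langle G\sigma_\mp,\sigma_\pm\rangle&=b_km_\mp\overline{m_\pm}+O(\|\sigma\|^2_{H^{-2}}),
\end{align*}
with constants that depend only on $d$.

Next, $\|\sigma\|_{H^{-2}}\leq\epsilon(R)\|\sigma\|$, where $\epsilon(R)\to0$ as $R\to0$. To see this, take a bounded sequence in $H^{-1}$ whose supports shrink to a point. It converges weakly to $0$, since for $d\geq2$ no non-zero element of $H^{-1}$ is supported at a point. By compactness it converges to $0$ in $H^{-2}$.

Now let $\sigma=zT\sigma$ with $|z|\leq1$, so that $\langle G\sigma_\pm,\sigma_\pm\rangle=-z\langle G\sigma_\mp,\sigma_\pm\rangle$. Adding the real parts of these two identities gives
\[
\|\sigma\|^2+b_k\big(|m_-|-|m_+|\big)^2\leq C\epsilon(R)^2\|\sigma\|^2 .
\]
If $R$ is small enough in terms of $d$, this forces $\sigma=0$.
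\end{proof}

\begin{remark}
Theorem \ref{Main} and its corollaries hold for any two obstacles that satisfy \eqref{Geom} after a similarity. For two aligned cubes, Theorem \ref{Main} and Proposition \ref{Flat} show that $1-r(k)\geq c/k^2$ for large $k$, and that $k(1-r(k))$ tends to $0$ along a sequence. We have not determined the exact exponent.
\end{remark}

\end{document}
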